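# Charging spectrum of a large Wigner crystal island

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the charging of a round Wigner crystal island with strongly screened interactions. The electrons are hard disks on a triangular lattice whose position in the well is free. For parabolic confinement we find the exact asymptotic form of the oscillating part of the ground state energy. It is $N^{3/4}$ times an explicit almost periodic function of the radius, and this function is not periodic. The optimal center of the island is often not a symmetry point of the lattice. We then prove that electrons enter in bunches which exceed $N^{1/4}$ by arbitrarily large factors. At zero temperature this holds for almost every amplitude of a weak radial ripple added to the parabola. For the exact parabola we obtain the corresponding result at finite temperature.

## I. INTRODUCTION

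Capacitance spectroscopy of a quantum dot measures the charging energy

$$\Delta(N)=E(N+1)-2E(N)+E(N-1),\tag{1.1}$$

where $E(N)$ is the ground state energy of $N$ electrons. At low density, neighboring capacitance peaks sometimes coincide [1,2]. Several electrons then enter at one gate voltage, although they repel each other.

Koulakov and Shklovskii [3] traced this bunching to the geometry of a crystal in a parabolic well. For $N\le100$ and screened interactions they found numerically a quasi-periodic part of $E(N)$ growing as $N^\gamma$, with $\gamma=0.8\pm0.1$, and bunches of a few electrons. Their model of closed shells of hard disks explains the bunches but gives $\gamma=1$.

The closest earlier work is their second paper [4], which treats large islands of hard disks on a triangular lattice. It predicts periodic oscillations of size $N^{3/4}$, and bunches of size $\sim N^{1/4}$ at the moments when the center of the well hops relative to the crystal. Two approximations are made there. Only the close-packed rows are kept, and the center is restricted to three symmetry points. Neither has a small parameter. In particular, the discarded rows contribute at the same order in $N$, and their contribution to the number of electrons is not absolutely convergent.

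The same energy arises in coding theory. Graham and Sloane [5] gave its leading term, and Chow [6] found an algorithm for minimizing it on the lattice. Exact solutions without the lattice constraint have recently reached $N=6$ [7].

In this paper we treat the model of Ref. [4] without either approximation. The hopping mechanism and the exponents $3/4$ and $1/4$ are due to that work. We prove the exponent $3/4$ and find the exact shape of the oscillations. We show that periodicity and the three-point rule both fail at leading order. Finally, we prove that bunching occurs and that the bunches are not bounded by any multiple of $N^{1/4}$.

Section II states the model and the results. Sections III and IV treat the energy and the motion of the center. Sections V and VI treat bunching at zero and finite temperature, and Section VII concludes. Two calculations are given in the Appendices.

## II. THE MODEL AND THE RESULTS

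We set the disk diameter and the strength of the parabola equal to one. Let $\Lambda$ be the triangular lattice, with density $\rho=2/\sqrt3$. Its reciprocal lattice $\Lambda^*$ has six shortest vectors, of length $\kappa=4\pi/\sqrt3$.

A state consists of a finite set $X\subset\Lambda$ of occupied sites and the position $c$ of the center of the well. We take $c$ modulo $\Lambda$ and write $|c|$ for its distance to the nearest site. The energy is

$$\sum_{\lambda\in X}V(|\lambda-c|),\qquad V(r)=r^2-\varepsilon W(r),\qquad W(r)=\cos(\kappa r-\pi/4),\tag{2.1}$$

with $0\le\varepsilon\le1/10$. The model of Ref. [4] is $\varepsilon=0$. The amplitude of the ripple is less than the mean charging energy $1/\pi\rho\approx0.28$.

Let $E(N)$ be the minimum of (2.1) over $c$ and over sets of $N$ sites. There is a *bunch of size $B$* at chemical potential $\mu$ if $E(N)-\mu N$ is minimized by two values of $N$ differing by $B$. The occupation of the island then jumps by at least $B$ at this $\mu$.

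The $i$th *shell* is the range $i\le\sqrt\mu<i+1$. "Positive proportion" means positive lower density. Define

$$\Phi(s,c)=\sum_{k\in\Lambda^*\setminus0}\Big(\frac{\kappa}{|k|}\Big)^{5/2}\cos\Big(|k|s-\frac{5\pi}4\Big)\cos(k\cdot c),\qquad m(s)=\max_c\Phi(s,c),\tag{2.2}$$

and put $a=4\sqrt{2\pi}\,\rho\,\kappa^{-5/2}\approx0.082$.

**Theorem 1.** *Let $\varepsilon=0$ and $R=(N/\pi\rho)^{1/2}$. Then*

$$E(N)=\frac{\sqrt3}{4\pi}N^2-aR^{3/2}m(R)+O(N^{2/3}).\tag{2.3}$$

*(i) The function $m$ is uniformly almost periodic, and $\inf m>0$.*

*(ii) Its frequencies are not generated by any finite set. In particular, $m$ is neither constant nor periodic.*

*(iii) There is $\delta>0$ such that, for a positive proportion of $N$, every $N$-electron state centered at a site, a bond midpoint or a triangle center has energy at least $E(N)+\delta N^{3/4}$.*

**Theorem 2.** *For almost every $\varepsilon\in[0,1/10]$ and every $M>0$, the shells containing a bunch of size at least $MN^{1/4}$ have positive upper density. For every $\varepsilon$, all bunches have size $O(N^{1/3})$.*

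At temperature $T$ we use the grand canonical distribution of $X$ and $c$, with Lebesgue measure for $c$.

**Theorem 3.** *Let $\varepsilon=0$, $T=2\sigma\sqrt\mu$ and $\bar N=\pi\rho\mu$. There are $\delta,C>0$ such that the following holds for every sufficiently small $\sigma>0$. A positive proportion of shells contain a value of $\mu$ at which the distribution of $N$ splits into two parts. Each part has probability at least $\frac12-C\sigma^2$, and they are separated by at least $\delta\sigma^{-1/2}\bar N^{1/4}$.*

Below, $C$ denotes constants which may change from line to line.

## III. OSCILLATIONS OF THE ENERGY

At fixed $c$ the sites are independent levels. Minus the grand potential is

$$G(\mu,c)=\sum_\lambda\big(\mu-V(|\lambda-c|)\big)_+ .$$

Put $w(c)=\sum_{|k|=\kappa}\cos(k\cdot c)$ and $\beta=\kappa^2/6$. Appendix A shows that, uniformly in $c$ and $\varepsilon$,

$$G(R^2,c)=\frac{\pi\rho}2R^4+aR^{3/2}\big[\Phi(R,c)+\varepsilon\beta w(c)\big]+O(R),\tag{3.1}$$

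$$\partial_\varepsilon G(R^2,c)=a\beta R^{3/2}w(c)+O(R).\tag{3.2}$$

The second formula holds for both one-sided derivatives.

The series (2.2) converges absolutely. Since $\sum|k|^{-5/2}\min(1,|k|t)\le Ct^{1/2}$, we have

$$|\Phi(s,c)-\Phi(s',c')|\le C\big(|s-s'|+|c-c'|\big)^{1/2}.\tag{3.3}$$

The sum of the $N$ lowest levels is $E(N,c)=\max_\mu[\mu N-G(\mu,c)]$. Let $\pi\rho R^2=N$ and $\sqrt\mu=R+t$. The maximum is attained at the $N$th level, where $t=O(1)$. For $\varepsilon=0$ and such $t$, Eqs. (3.1) and (3.3) give

$$\mu N-G=\frac{N^2}{2\pi\rho}-aR^{3/2}\Phi(R,c)-\frac{\pi\rho}2(2Rt+t^2)^2+O\big(R^{3/2}|t|^{1/2}+R\big).$$

The last two terms together are at most $CR^{4/3}$, and they are $O(R)$ at $t=0$. Hence

$$E(N,c)=\frac{N^2}{2\pi\rho}-aR^{3/2}\Phi(R,c)+O(R^{4/3}).\tag{3.4}$$

Minimizing over $c$ proves Eq. (2.3).

A ground state with $N$ electrons at $\mu=R^2$ satisfies $G(\mu+h,c)\ge G(\mu,c)+hN$ for all $h$. Taking $h=\pm R^{2/3}$ in (3.1) gives

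$$N=\pi\rho\mu+O(R^{2/3}).\tag{3.5}$$

This proves the upper bound in Theorem 2.

We now introduce independent phases, as is done in the circle problem [8,9]. Every nonzero $k\in\Lambda^*$ has $|k|=\kappa j\sqrt d$, with $j$ a positive integer and $d$ squarefree. Assign an angle $\theta_d$ to each $d$ that occurs, and set

$$\Phi_\theta(s,c)=\sum_{k\ne0}\Big(\frac\kappa{|k|}\Big)^{5/2}\cos\Big(|k|s+j\theta_d-\frac{5\pi}4\Big)\cos(k\cdot c).\tag{3.6}$$

These functions obey (3.3) and depend continuously on $\theta$ in the uniform norm. Moreover, $\Phi(R+s,c)=\Phi_{\theta(R)}(s,c)$ with $\theta_d(R)=\kappa\sqrt d\,R$.

Square roots of distinct squarefree integers are rationally independent [10]. By the Kronecker–Weyl theorem, $\theta(R)$ is therefore equidistributed on the compact torus of phases. This gives the following property.

**Recurrence.** *For any $\theta$ and $\delta>0$, a positive proportion of the intervals $[i,i+1)$ contain a point $R_i$ such that*

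$$\sup_{s,c}|\Phi(R_i+s,c)-\Phi_\theta(s,c)|<\delta.\tag{3.7}$$

We also have $m(R)=\mathfrak m(\theta(R))$, where $\mathfrak m(\theta)=\max_c\Phi_\theta(0,c)$ is continuous. Thus $m$ is uniformly almost periodic.

The function $\Phi_\theta(0,\cdot)$ has zero mean. It is never identically zero, because $\cos(\theta_1-5\pi/4)$ and $\cos(2\theta_1-5\pi/4)$ do not vanish together. Hence $\mathfrak m>0$ everywhere, and compactness proves Theorem 1(i).

## IV. HOPS OF THE CENTER

### A. A solvable choice of phases

Let $\Phi_\pi$ be the function (3.6) with every $\theta_d=\pi$. Geometrically, a circle centered on a site then passes midway between neighboring rows of every orientation.

In a suitable basis $|k|^2=\kappa^2(p^2+pq+q^2)$. The integer in parentheses is odd unless $p$ and $q$ are both even. Hence $j$ is even exactly when $k\in2\Lambda^*$, and

$$\Phi_\pi(s,c)=-\Phi(s,c)+2^{-3/2}\Phi(2s,2c).\tag{4.1}$$

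Writing each $k$ as a positive multiple of a primitive vector, we also get

$$\Phi_\pi(0,c)=\frac1{\sqrt2}\sum_{k\ {\rm primitive}}\Big(\frac\kappa{|k|}\Big)^{5/2}H(k\cdot c),\qquad H(x)=\sum_{l\ge1}\frac{(-1)^{l+1}}{l^{5/2}}\cos lx .$$

Summing a geometric series gives

$$H(x)=\frac1{2\Gamma(5/2)}\int_0^\infty t^{3/2}\Big[1-\frac{1-e^{-2t}}{1+e^{-2t}+2e^{-t}\cos x}\Big]dt .$$

This is a strictly increasing function of $\cos x$. Therefore *$c=0$ is the unique maximum of $\Phi_\pi(0,\cdot)$.*

The same grouping shows that the derivative of $\Phi_\theta(0,0)$ in any $\theta_d$, taken at $\theta=\pi$, is a positive multiple of $\sum(-1)^{l+1}l^{-3/2}>0$. A small increase of any one phase therefore raises $\mathfrak m$. So $\mathfrak m$ depends on every $\theta_d$.

The frequencies of $m$ are $\kappa\sum n_d\sqrt d$, where $(n_d)$ runs over the Fourier support of $\mathfrak m$. If they lay in a finitely generated group, rational independence would allow only finitely many $d$ to appear. This proves Theorem 1(ii).

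### B. Two competing wells

Appendix B shows that $\Phi$ is smooth where $|c|>|s|$. It also shows that, for $|s|\le1/10$ and $|c|\le1/4$,

$$\Phi(s,c)=b\,U(s,|c|)+\text{smooth},\qquad U(s,r)=\int_0^{2\pi}(r\cos\alpha-s)_+^{1/2}d\alpha,\tag{4.2}$$

with a constant $b>0$. The function $U$ is homogeneous of degree $1/2$ and nonincreasing in $s$.

Fix $d_0\ge3$ so that the vectors with $d>d_0$ contribute at most $1/2$ to $\sum(\kappa/|k|)^{5/2}$. For $0\le v\le1$, take $\theta_d=\pi(1-v)$ if $d\le d_0$ and $\theta_d=\pi$ otherwise. Define

$$L(s,c)=\Phi_\theta(s,c)+\varepsilon\beta w(c).\tag{4.3}$$

For fixed $d$, the divisor bound gives $O(j^{1/4})$ vectors of length $\kappa j\sqrt d$. The sum of $|k|^{-3/2}$ over $d\le d_0$ therefore converges, so $L-\Phi_\pi$ has a bounded gradient. All constants in this subsection are independent of $v$ and $\varepsilon$.

For $|c|\le1/8$ and $|s|\le1/20$, Eqs. (4.1) and (4.2) give

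$$L(s,c)=L(0,0)-\frac b2U(s,|c|)+\ell(s,c),\qquad \ell(0,0)=0,\quad|\nabla\ell|\le C.\tag{4.4}$$

For $\tau\ge0$, the value $U(-\tau,r)$ is at least $\pi\tau^{1/2}$ and at least $U(0,1)r^{1/2}$. Average these two bounds. For a small fixed $r_2\le1/8$ and some $\delta_1>0$, we obtain

$$L(-\tau,c)\le L(0,0)-\frac{\pi b}4\tau^{1/2}+C\tau-\delta_1|c|^{1/2},\qquad|c|\le r_2.\tag{4.5}$$

The only global maximum of $w$ is at $c=0$. We can therefore choose $0<r_1<r_2$ so that the sets $\mathcal A=\{|c|\le r_1\}$ and $\mathcal B=\{|c|\ge r_2\}$ satisfy

$$\eta:=\min_{\mathcal A}w-\max_{\mathcal B}w>0.\tag{4.6}$$

For small fixed $s_0,\delta_0>0$ and $|s|\le s_0$, we have

$$L(s,c)\le L(s,0)-\delta_0\quad\text{if }r_1\le|c|\le r_2,\tag{4.7}$$

$$L(s,c)-Cs\ \text{ is nonincreasing in }s\quad\text{if }c\in\mathcal B.\tag{4.8}$$

The barrier (4.7) follows from (4.5) at $\tau=0$ and from (3.3). For (4.8), note that the first term of (4.1) is smooth on $\mathcal B$. The singular part of the second term is a positive multiple of $U$, which is nonincreasing in $s$.

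The competition between the two wells is described by

$$g(s)=\max_{\mathcal A}L(s,\cdot)-\max_{\mathcal B}L(s,\cdot).$$

At $v=0$, Section IV A gives $g(0)\ge g_0$ for a fixed $g_0>0$. The ripple only favors $c=0$ further.

At $v=1$, keeping the three shortest lengths in $\Lambda^*$ gives

$$L(0,0)\le-\frac6{\sqrt2}\big(1+3^{-5/4}+4^{-5/4}\big)+\frac1{2\sqrt2}+\frac{\kappa^2}{10}<-6.0+0.4+5.3<0 .$$

Since $L(0,\cdot)$ has zero mean, Eq. (4.5) forces its maximum into $\mathcal B$. Thus $g(0)<0$. By continuity, *$g(0)$ takes every value in $[0,g_0]$ as $v$ varies.*

Finally, Eqs. (4.5) and (4.8) show that for all small $\tau$,

$$g(-\tau)\le g(0)-\frac b2\tau^{1/2}.\tag{4.9}$$

The slope of this square root is unbounded. This is the origin of the large bunches.

### C. The center leaves the symmetry points

Take $v=\varepsilon=0$ and $s=-\tau$, with $\tau>0$ small. Direct integration gives

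$$U(-\tau,0)=2\pi\tau^{1/2},\qquad U(-\tau,\tau)=4\sqrt2\,\tau^{1/2}.$$

Since $4\sqrt2<2\pi$, Eq. (4.4) shows that $L$ is strictly larger at $|c|=\tau$ than at $c=0$. The bond midpoints and triangle centers lie in $\mathcal B$, where $L$ is lower by at least $g_0-O(\tau^{1/2})$.

By (3.7) and (3.3), $m(R)$ then exceeds all three symmetric values of $\Phi(R,\cdot)$ by a fixed amount. This holds on intervals of fixed length in a positive proportion of shells. Equation (3.4) completes the proof of Theorem 1.

## V. BUNCHING AT ZERO TEMPERATURE

A hop of the center need not carry a large charge, since the two branches could cross almost tangentially. The error term in (3.1) does not exclude this. We exclude it by the Clausius–Clapeyron relation in the $(\mu,\varepsilon)$ plane.

Fix $M$ and a small $\tau$, and put $y=b\tau^{1/2}/4\le g_0$. Cover $[0,1/10]$ by $O(\tau^{-1/2})$ subintervals $I$ of length at most $y/24\beta$.

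For one such interval, choose $v$ so that $g(0)=y$ at its left end. Then $g(-\tau)\le-y$ there, by (4.9). Since $|w|\le6$, throughout $I$ we have

$$g(0)\ge y/2,\qquad g(-\tau)\le-y/2 .$$

Apply (3.7) to these phases with $\delta=\min(y,\delta_0)/8$. Let $R=R_i$ be large, and put $\mu_-=(R-\tau)^2$ and $\mu_+=R^2$. Define

$$D(\mu,\varepsilon)=\max_{\mathcal A}G(\mu,\cdot)-\max_{\mathcal B}G(\mu,\cdot).$$

For $\mu\in[\mu_-,\mu_+]$ and $\varepsilon\in I$, three facts hold.

1. By (3.1) and (4.7), every ground state has its center in $\mathcal A\cup\mathcal B$.
2. By (3.1), $D(\mu_-,\varepsilon)<0<D(\mu_+,\varepsilon)$.
3. By (3.2) and (4.6), for $\varepsilon'<\varepsilon$ in $I$,

$$D(\mu,\varepsilon)-D(\mu,\varepsilon')\ge Q\,(\varepsilon-\varepsilon'),\qquad Q=\tfrac12a\beta\eta R^{3/2}.\tag{5.1}$$

Let $\mu_*(\varepsilon)$ be the infimum of those $\mu\in[\mu_-,\mu_+]$ for which $D(\mu,\varepsilon)>0$. At $\mu_*$ we have $D=0$, so both wells contain ground states.

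Each of the two maxima defining $D$ is piecewise linear in $\mu$. Indeed, it is a maximum over finitely many relevant $N$ of $\mu N$ minus the lowest $N$-electron energy in that well. Its right derivative at $\mu_*$ is the number of electrons in a ground state. The right derivative $B(\varepsilon)$ of $D$ at $\mu_*$ is therefore the size of a bunch.

By (5.1), $\mu_*(\varepsilon)$ is nonincreasing. It is thus differentiable almost everywhere, and

$$\int_I|\mu_*'|\,d\varepsilon\le\mu_+-\mu_-\le2R\tau.\tag{5.2}$$

Evaluating (5.1) at $\mu=\mu_*(\varepsilon')$ gives $D(\mu_*(\varepsilon'),\varepsilon)\ge Q(\varepsilon-\varepsilon')$. Let $\varepsilon'\uparrow\varepsilon$ at a point of differentiability. We obtain

$$B(\varepsilon)\,|\mu_*'(\varepsilon)|\ge Q.\tag{5.3}$$

Let $S_i\subset I$ be the set where $\mu_*'$ does not exist or $|\mu_*'|\ge Q/(2MR^{1/2})$. Outside $S_i$, Eq. (5.3) gives $B\ge2MR^{1/2}$. This exceeds $MN^{1/4}$, by (3.5) and $(\pi\rho)^{1/4}<2$. The bunch lies in shell $i$ or $i-1$. By (5.2),

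$$|S_i|\le\frac{8M\tau}{a\beta\eta}.\tag{5.4}$$

Call $\varepsilon$ exceptional if the shells with a bunch of size at least $MN^{1/4}$ have density zero. The selected indices $i$ have positive lower density. An exceptional $\varepsilon\in I$ must therefore belong to $S_i$ for a fraction of these indices tending to one. By Fatou's lemma, such $\varepsilon$ lie in a set whose measure is at most the right side of (5.4).

Summing over the intervals $I$, the exceptional set has outer measure at most $CM\tau^{1/2}$. This set does not depend on $\tau$, so it has measure zero. A union over integer $M$ proves Theorem 2.

## VI. BUNCHING AT FINITE TEMPERATURE

Now let $\varepsilon=0$, $\mu=R^2$ and $T=2\sigma R$. Introduce

$$p(\xi)=\frac1{4\cosh^2(\xi/2)},\qquad f^\sigma(s)=\int f(s+\sigma\xi)\,p(\xi)\,d\xi .$$

After summing over occupations, $c$ has density proportional to $e^{G_T/T}$, where

$$G_T=T\sum_\lambda\ln\big(1+e^{(\mu-|\lambda-c|^2)/T}\big)=\int G(\mu+T\xi,c)\,p(\xi)\,d\xi .$$

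Given $c$, the mean of $N$ is $\partial_\mu G_T$ and its variance is $T\partial_\mu^2G_T$. The derivatives are taken at fixed $T$ and can be transferred to $p$. We use (3.1), (3.3) and the expansion $\sqrt{\mu+T\xi}=R+\sigma\xi+O(\xi^2/R)$. The range $|\xi|>R^{1/4}$ is negligible. For fixed $\sigma$, uniformly in $c$,

$$G_T/T={\rm const}+\frac a{2\sigma}R^{1/2}\Phi^\sigma(R,c)+O(1),\tag{6.1}$$

$$\langle N\rangle_c=\pi\rho\mu+\frac a2R^{1/2}\partial_s\Phi^\sigma(R,c)+O(1),\qquad{\rm Var}_cN=\pi\rho T+O(R^{1/2}).\tag{6.2}$$

Consider the smoothed landscape $L^\sigma$ for $|s|\le\sigma$. By (3.3), it differs from $L(0,\cdot)$ by $O(\sigma^{1/2})$. Equation (4.5) then gives a constant $C_1$ such that

$$L^\sigma(s,c)\le L^\sigma(s,0)-\sigma^{1/2}\qquad\text{if }C_1\sigma\le|c|\le r_2.\tag{6.3}$$

Put $\mathcal A'=\{|c|\le C_1\sigma\}$. For small $\sigma$ and a constant $\delta_2>0$,

$$\partial_sL^\sigma\ge\delta_2\sigma^{-1/2}\ \text{ on }\mathcal A',\qquad\partial_sL^\sigma\le C\ \text{ on }\mathcal B.\tag{6.4}$$

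To see this, note first that the range $|s+\sigma\xi|>s_0$ contributes an exponentially small amount, because $L$ is bounded. The second inequality then follows from (4.8).

For the first inequality, use (4.4) and the monotonicity of $U$. Keeping only $-\sigma\le s+\sigma\xi\le0$, where $|\xi|\le2$, gives

$$\partial_sL^\sigma\ge\frac{b\,p(2)}{2\sigma}\big[U(-\sigma,|c|)-U(0,|c|)\big]-C .$$

By homogeneity, the bracket is at least a positive constant times $\sigma^{1/2}$ on $\mathcal A'$. This proves (6.4).

Let $\tilde g(s)=\max_{\mathcal A'}L^\sigma-\max_{\mathcal B}L^\sigma$. Since $\tilde g(0)=g(0)+O(\sigma^{1/2})$, we can choose $v$ with $\tilde g(0)=0$. By (6.4), $\tilde g(-\sigma)<0<\tilde g(\sigma)$.

Apply (3.7) with $\delta$ sufficiently small in terms of $\sigma$. After smoothing, uniform approximation also controls $\partial_s$. Thus these strict inequalities, and (6.3) and (6.4) with adjusted constants, hold for $\Phi^\sigma(R_i+s,c)$.

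By (6.1) and (3.3), the center concentrates near the maxima of $\Phi^\sigma$ as $i\to\infty$. It therefore lies in $\mathcal A'\cup\mathcal B$ with probability tending to one, uniformly for $|R-R_i|\le\sigma$. The probability of $\mathcal B$ tends to one at $R=R_i-\sigma$ and to zero at $R=R_i+\sigma$. At some intermediate $R$ it equals $1/2$.

At this point, by (6.2) and (6.4), all conditional means on $\mathcal A'$ exceed all those on $\mathcal B$ by at least $3\Gamma$. Here $\Gamma$ is a positive constant times $\sigma^{-1/2}R^{1/2}$. The conditional variances are at most $8\sigma R$. By Chebyshev's inequality, a deviation of size $\Gamma$ has probability at most $C\sigma^2$. This proves Theorem 3.

## VII. CONCLUSIONS

We have found the exact leading oscillation of the energy of a large hard-disk island. Its exponent is $\gamma=3/4$. Its shape involves infinitely many incommensurate families of rows, and it cannot be obtained from the three symmetric positions of the center. When many families act in phase, a hop of the center brings in an arbitrarily large multiple of $N^{1/4}$ electrons.

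The results have three limitations.

- As in Ref. [4], the electrons are assumed to occupy a perfect lattice. For unconstrained disks, Eq. (2.3) is only an upper bound on the energy.
- Theorem 2 covers arbitrarily weak ripples, but does not show that $\varepsilon=0$ lies outside its exceptional set. At $\varepsilon=T=0$, Section V proves that the center hops but does not bound the size of the bunch from below.
- The unscreened Coulomb island is not treated.

## APPENDIX A: THE GRAND POTENTIAL

Write $G_0$ for $G$ at $\varepsilon=0$. The Fourier transform of $(R^2-|x|^2)_+$ is $4\pi R^2J_2(|k|R)/|k|^2$, which is absolutely summable over $\Lambda^*$. We apply Poisson summation and use

$$J_2(z)=(2/\pi z)^{1/2}\cos(z-5\pi/4)+O(z^{-3/2}).$$

This gives the classical expansion (see, e.g., Refs. [4,11])

$$G_0(R^2,c)=\frac{\pi\rho}2R^4+aR^{3/2}\Phi(R,c)+O(R^{1/2}).\tag{A1}$$

The derivative $\partial_\varepsilon G$ is the sum of $W$ over the occupied sites. These differ from the sites in the disk of radius $R$ by $O(R)$ points. It suffices to evaluate

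$$Y=\sum_{|\lambda-c|\le R}W(|\lambda-c|).$$

Put $f(t)=W(\sqrt t)$ and $F(t)=G_0(t,c)-\pi\rho t^2/2$. Then $F'(t)$ is the number of sites within radius $\sqrt t$ minus $\pi\rho t$, so $F'=O(\sqrt t)$. Also $\int_1^{R^2}f\,dt=O(R)$. Two integrations by parts give

$$Y=\int_1^{R^2}f\,dF'+O(R)=\int_1^{R^2}f''F\,dt+O(R).$$

Inserting $f''=-\kappa^2f/4t+O(t^{-3/2})$ and (A1), we find

$$Y=-\frac{a\kappa^2}2\int_1^Rr^{1/2}W(r)\Phi(r,c)\,dr+O(R).$$

The six shortest vectors contribute $-W(r)w(c)$ to $\Phi$, and $\int_1^Rr^{1/2}W^2dr=R^{3/2}/3+O(R^{1/2})$. Every other term of $W\Phi$ oscillates with frequency at least $(\sqrt3-1)\kappa$. Each contributes $O(|k|^{-5/2}R^{1/2})$, which is summable. Hence

$$Y=a\beta R^{3/2}w(c)+O(R).$$

This is Eq. (3.2). Integrating it over $\varepsilon$ and adding (A1) gives Eq. (3.1).

## APPENDIX B: THE SINGULARITY OF $\Phi$

Let $\chi(k)$ be smooth and radial, zero near the origin and equal to one for $|k|\ge\kappa$. Define

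$$K(s,x)=\int\chi(k)\Big(\frac\kappa{|k|}\Big)^{5/2}\cos\Big(|k|s+k\cdot x-\frac{5\pi}4\Big)d^2k .$$

This function is continuous. For $|x|>|s|$, the $k$-gradient of the phase has length at least $|x|-|s|$. Repeated integration by parts shows that $K$ is smooth there. For bounded $s$, it decays with all its derivatives faster than any power of $|x|$. Poisson summation gives

$$\Phi(s,c)=\frac1{4\pi^2\rho}\sum_\lambda K(s,c-\lambda).$$

Hence $\Phi$ is smooth where $|c|>|s|$. In the range of Eq. (4.2), only the nearest site gives a singular term.

Up to a smooth function, $K$ equals

$$\int\Big(\frac\kappa{|k|}\Big)^{5/2}\Big[\cos\Big(|k|s+k\cdot x-\frac{5\pi}4\Big)-\cos\frac{5\pi}4\Big]d^2k .$$

Indeed, the difference is a constant plus an integral over bounded $k$. The integrand of the latter and all its derivatives in $s$ and $x$ are $O(|k|^{-3/2})$.

In polar coordinates, with $t=s+|x|\cos\alpha$, the radial integral is

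$$\frac{\kappa^{5/2}}{\sqrt2}\int_0^\infty\frac{1-\cos qt-\sin qt}{q^{3/2}}\,dq=2\sqrt\pi\,\kappa^{5/2}(-t)_+^{1/2}.$$

Integration over $\alpha$ gives Eq. (4.2), with $b=\kappa^{5/2}/(2\pi^{3/2}\rho)$.

## REFERENCES

[1] R. C. Ashoori *et al.*, Phys. Rev. Lett. **68**, 3088 (1992).

[2] N. B. Zhitenev, R. C. Ashoori, L. N. Pfeiffer, and K. W. West, Phys. Rev. Lett. **79**, 2308 (1997).

[3] A. A. Koulakov and B. I. Shklovskii, *Charging spectrum of a small Wigner crystal island*, arXiv:cond-mat/9705030.

[4] A. A. Koulakov and B. I. Shklovskii, *Charging spectrum and configurations of a Wigner crystal island*, Phys. Rev. B **57**, 2352 (1998); arXiv:cond-mat/9707204.

[5] R. L. Graham and N. J. A. Sloane, Discrete Comput. Geom. **5**, 1 (1990).

[6] T. Y. Chow, Combinatorica **15**, 151 (1995).

[7] J. Ayala Hoffmann and F. Henry Vilaxa, *Second moment penny packings via rolling spaces*, arXiv:2611.29844.

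[8] D. R. Heath-Brown, Acta Arith. **60**, 389 (1992).

[9] P. M. Bleher, Z. Cheng, F. J. Dyson, and J. L. Lebowitz, Commun. Math. Phys. **154**, 433 (1993).

[10] A. S. Besicovitch, J. London Math. Soc. **15**, 3 (1940).

[11] S. Jayakar and R. S. Strichartz, *Average number of lattice points in a disk*, arXiv:1206.1613.
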